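# Counting independent sets in $bK_a$-free graphs by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, Chudnovsky and Codsi proved that an $n$-vertex graph with independence number $\alpha$ and no induced $bK_a$ has at most $n^{O(1)}\alpha^{O(\alpha)}$ independent sets, and at most $n^{O(1)}2^{O(\alpha)}$ if it belongs to a $\chi$-bounded class. Their proof uses dependent random choice and a container-type recursion. We derive both theorems from one short double count. The argument also lowers the exponent of $n$ to $a(b-1)$, which is optimal up to a factor of $4$.

## 1. Introduction

Throughout, $G$ is a graph with $n\ge2$ vertices and independence number $\alpha$. We write $i(G)$ for its number of independent sets, including the empty set. The graph $bK_a$ is the disjoint union of $b$ copies of $K_a$. A graph is *$H$-free* if it has no induced copy of $H$. A hereditary class is *$\chi$-bounded* if the chromatic number of its members is bounded by a function of their clique number.

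### Known results

Bucić, Chudnovsky and Codsi [3, Theorems 1, 2, 7 and 8] proved the following for all integers $a,b\ge1$.

**Theorem A.** *There is $C=C(a,b)$ such that every $bK_a$-free graph $G$ satisfies $i(G)\le n^{C}\alpha^{2a\alpha}$.*

**Theorem B.** *For every $\chi$-bounded hereditary class $\mathcal G$ of $bK_a$-free graphs there is $C$ such that every $G\in\mathcal G$ satisfies $i(G)\le n^C2^{C\alpha}$.*

Their proof of Theorem A gives $C=(b-1)2^{b-1}(16ab)^b$, and they remark that more care yields $n^{O(1)}\alpha^{(1+o(1))a\alpha}$. The proof has three stages:

1. an induced hypergraph Kővári–Sós–Turán lemma, proved by dependent random choice and induction on $b$;
2. a container-type lemma passing from small independent sets to all of them;
3. an induction on $n$.

Theorem B needs a more delicate iteration over two ranges of $n$.

I know of no other proof of Theorem A in full generality. Short arguments exist in special cases. For $a=2$, the number of maximal independent sets is polynomial, by work of Farber [6] (for $b=2$) and Balas and Yu [2]. Alekseev [1] bounded it by the number of induced matchings, counting the empty one. The concluding section of [3] sketches an extension of Farber's argument to $((b-1)K_2+K_a)$-free graphs.

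The more recent container lemmas of Chudnovsky, E S and Lokshtanov [4] and of Nikabadi and Rzążewski [7] apply to $bK_a$-free graphs, the former after complementation. They produce quasi-polynomially many containers, so they do not directly give the factor $n^{O(1)}$.

### What is new

We give a short elementary proof of the following inequality.

**Theorem 1.** *Let $a\ge2$ and $b\ge1$, and let $G$ be $bK_a$-free. Let $m$ be the largest number of vertices in a $K_a$-free induced subgraph of $G$. Then*
$$
i(G)\le (en)^{a(b-1)}\left(\frac{em}{\alpha}\right)^{\alpha}.
$$

Inserting the standard bounds on $m$ gives stronger forms of Theorems A and B.

**Corollary 2.** *Let $a\ge2$ and $b\ge1$, and let $G$ be $bK_a$-free.*

*(i) We have*
$$
i(G)\le (en)^{a(b-1)}\,e^{\alpha}(\alpha+1)^{(a-2)\alpha}\le n^{3ab}\,\alpha^{(a-1)\alpha}.
$$

*(ii) If every $K_a$-free induced subgraph of $G$ is $c$-colourable, then*
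$$
i(G)\le (en)^{a(b-1)}(ec)^{\alpha}.
$$

The idea of trading a vertex of an independent set for an edge through it comes from Farber's argument, as presented in [3]. Comparing independent sets with induced matchings is the theme of [1]. Here we trade a vertex for a copy of $K_a$ through it. The key observation is that the vertices for which this is impossible form a $K_a$-free set, so there are few of them. By counting isolated vertices and cliques together, we replace all three stages above with a single double count.

## 2. Proof of Theorem 1

Put $d=a(b-1)$. Let $\mathcal F_k$ be the family of sets $X\subseteq V(G)$ such that $G[X]$ is the disjoint union of exactly $k$ isolated vertices and any number, possibly zero, of copies of $K_a$. Every independent set of size $k$ belongs to $\mathcal F_k$.

Since $G$ is $bK_a$-free, each such $G[X]$ has at most $b-1$ copies of $K_a$, and hence at most $d$ non-isolated vertices. For the same reason,
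$$
|\mathcal F_0|\le\left(1+\binom na\right)^{b-1}\le n^d .
$$

**Claim.** *For every $k\ge1$, we have $k\,|\mathcal F_k|\le(m+d)\,|\mathcal F_{k-1}|$.*

*Proof.* Write $U(Y)$ for the set of vertices outside $Y$ with no neighbour in $Y$. We count the pairs $(Y,v)$ with $Y\in\mathcal F_{k-1}$ and $v\in U(Y)$. Such a pair amounts to a set $Y\cup\{v\}\in\mathcal F_k$ with one of its $k$ isolated vertices marked, so there are exactly $k|\mathcal F_k|$ pairs. They are of two types.

* *The vertex $v$ lies in no $a$-vertex clique contained in $U(Y)$.* For fixed $Y$, these vertices $v$ induce a $K_a$-free graph, so there are at most $m$ of them. Hence there are at most $m|\mathcal F_{k-1}|$ pairs of this type.

* *The vertex $v$ lies in an $a$-vertex clique $K\subseteq U(Y)$.* Choose one such $K$ and put $Z=Y\cup K$. Then $Z\in\mathcal F_{k-1}$, and $v$ is one of the at most $d$ non-isolated vertices of $G[Z]$. We recover $Y$ from $(Z,v)$ by deleting the component of $G[Z]$ containing $v$. Hence there are at most $d|\mathcal F_{k-1}|$ pairs of this type. $\square$

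By the Claim, $|\mathcal F_k|\le n^d(m+d)^k/k!$, and it remains to sum over $k$. Independent sets are $K_a$-free, so $x=\alpha/m$ satisfies $0<x\le1$. Therefore
$$
i(G)\le n^d\sum_{k=0}^{\alpha}\frac{(m+d)^k}{k!}
\le n^dx^{-\alpha}\sum_{k=0}^{\infty}\frac{\bigl(x(m+d)\bigr)^k}{k!}
= n^d\left(\frac m\alpha\right)^{\alpha}e^{\alpha+xd}
\le (en)^d\left(\frac{em}{\alpha}\right)^{\alpha}.\qquad\blacksquare
$$

## 3. Proofs of Corollary 2 and Theorems A and B

*Proof of Corollary 2.* (i) We use a weak form of the Erdős–Szekeres bound [5]: a $K_a$-free graph with independence number at most $\alpha$ has at most $\alpha(\alpha+1)^{a-2}$ vertices.

For completeness, here is the proof. The case $a=2$ is trivial. For $a\ge3$, every neighbourhood is $K_{a-1}$-free. By induction, every closed neighbourhood therefore has at most $1+\alpha(\alpha+1)^{a-3}\le(\alpha+1)^{a-2}$ vertices. The closed neighbourhoods of the at most $\alpha$ vertices of a maximal independent set cover the graph, which proves the bound.

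Thus $m/\alpha\le(\alpha+1)^{a-2}$, and Theorem 1 gives the first inequality in (i). For the second, note that $e^\alpha$ and $(\alpha+1)^\alpha$ are both at most $e\alpha^\alpha$, and that $e\le n^2$. Hence
$$
(en)^{a(b-1)}e^{\alpha}(\alpha+1)^{(a-2)\alpha}
\le e^{ab-1}n^{a(b-1)}\alpha^{(a-1)\alpha}
\le n^{3ab}\alpha^{(a-1)\alpha}.
$$

(ii) Each colour class has at most $\alpha$ vertices, so $m\le c\alpha$. Apply Theorem 1. $\blacksquare$

*Proof of Theorems A and B.* If $a=1$, then $\alpha\le b-1$, so $i(G)\le(n+1)^{b-1}\le n^{3b}$ and both theorems hold. If $a\ge2$, Theorem A follows from Corollary 2(i) with $C=3ab$. Theorem B follows from Corollary 2(ii), because the $K_a$-free members of a $\chi$-bounded class have bounded chromatic number. $\blacksquare$

## 4. Sharpness of the bounds

This section is not needed for the proofs above.

The base $ec$ in Corollary 2(ii) is optimal up to a factor of $e$. Indeed, for $a=c+1$, the graph $\alpha K_c$ is $K_a$-free and $c$-colourable. It has $c\alpha$ vertices and $(c+1)^\alpha$ independent sets.

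Next, any bound of the form $i(G)\le n^Cf(\alpha)$ for $bK_a$-free graphs requires $C\ge a(b-1)/4$. This follows from the proposition below, a quantitative version of the examples sketched in the introduction of [3].

**Proposition 3.** *For fixed $a,b\ge2$, there are arbitrarily large $bK_a$-free graphs $G$ with $\alpha<2ab$ and $i(G)=\Omega\bigl(n^{(a+2)(b-1)/4}\bigr)$.*

*Proof.* Let $H$ be the binomial random graph on $N$ vertices with edge probability $p=N^{-2/a}$. The probability that $H$ contains $K_{a,a}$ as a subgraph is at most $\binom Na^2p^{a^2}\le1/4$.

Let $k=\lceil a/2\rceil$, and let $T$ be the number of $k$-vertex cliques in $H$. Since $k(a+1-k)\ge a(a+2)/4$,
$$
\mathbb ET=\binom Nkp^{\binom k2}=\Theta\bigl(N^{k(a+1-k)/a}\bigr)=\Omega\bigl(N^{(a+2)/4}\bigr).
$$
Grouping pairs of $k$-sets by the size $j$ of their intersection gives
$$
\frac{\operatorname{Var}T}{(\mathbb ET)^2}
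=O\Bigl(\sum_{j=2}^kN^{-j}p^{-\binom j2}\Bigr)
=O\Bigl(\sum_{j=2}^kN^{-j(a+1-j)/a}\Bigr)=o(1).
$$
By Chebyshev's inequality, for large $N$ some outcome $H$ has no $K_{a,a}$ subgraph and has $T\ge\mathbb ET/2$. Its complement $F$ is $2K_a$-free and satisfies $\alpha(F)<2a$ and $i(F)\ge T$.

Let $G$ be the disjoint union of $b-1$ copies of $F$. By the pigeonhole principle, $G$ is $bK_a$-free. It has $n=(b-1)N$ vertices, $\alpha<2ab$, and $i(G)=i(F)^{b-1}$, as required. $\blacksquare$

Finally, for $a\ge3$ a factor $\alpha^{\Omega(\alpha)}$ is necessary, as observed in [3]. Corollary 2(i) gives $\alpha^{(a-2+o(1))\alpha}$. We do not claim that the constant $a-2$ is optimal.
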